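\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convergence for modified scalar curvature flow]
{A short proof of convergence for the modified scalar curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of L.~Xiao: for $\al\geq2$, a closed, starshaped, 2-convex hypersurface in $\R^{n+1}$ that contracts with speed $\Phi=r^\al\sigma_2^{1/2}$ exists for all time and, after rescaling, converges exponentially to a sphere centered at the origin. The curvature estimate comes from the test function $H/\Phi+K/\Phi^2$. It needs only the concavity of $\sigma_2^{1/2}$ and an elementary lower bound for its derivative.
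\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $n\geq2$ and $\al\geq2$. This paper concerns closed hypersurfaces $\mM_t=X(\s^n,t)$ in $\R^{n+1}$ that move according to
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-r^\al\sigma_2^{1/2}\nu,\qquad X(\cdot,0)=X_0.
\end{equation}
Here $r=|X|$, $\nu$ is the outer unit normal, and
\[
\sigma_2=\binom n2^{-1}\sum_{i<j}\kappa_i\kappa_j=\frac{H^2-|A|^2}{n(n-1)}
\]
is the normalized scalar curvature, with $H=\sum\kappa_i$ and $|A|^2=\sum\kappa_i^2$.

\begin{defin}
We say that a closed embedded hypersurface is \emph{2-convex} if $H>0$ and $\sigma_2>0$ everywhere, and \emph{starshaped} if its support function $u=\langle X,\nu\rangle$ is positive everywhere.
\end{defin}

Li, Sheng and Wang studied contracting flows weighted by a power of $r$, first for the Gauss curvature \cite{LSWa} and then for $\sigma_k$ \cite{LSWb}. Apart from the quasilinear case $k=1$, their hypersurfaces are convex. Xiao \cite{Xiao} treated \eqref{flow} for 2-convex starshaped data, where the main obstacle is the curvature estimate. In \cite{Xiao} it is derived from the function $\log H-\log(u-a)$ by an analysis of the third order terms, in two steps and several cases. Li, Xu and Zhang \cite{LXZ} later found another auxiliary function, which also handles $\sigma_k^{1/k}$; theirs is the closest earlier proof. For more general weights see Ding and Li \cite{DL} and Sheng and Yang \cite{SY}.

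Our aim is a simpler proof of the main theorem of \cite{Xiao}, which reads as follows.

\begin{theorem}\label{main}
Suppose that $\mM_0\subset\R^{n+1}$ is smooth, closed, 2-convex and starshaped. Then \eqref{flow} has exactly one smooth starshaped solution $\mM_t$ with positive scalar curvature. It is defined for all $t\geq0$ and shrinks to the origin. With $\phi$ as in \eqref{phi}, the hypersurfaces $\phi(t)^{-1}\mM_t$ converge smoothly and exponentially to a sphere centered at the origin: there are $R,\delta>0$ such that their radial functions $\tilde r$ satisfy
\[
\|\tilde r-R\|_{C^k(\s^n)}\leq C_ke^{-\delta\tau},\qquad \tau=-\log\phi(t),\quad k=0,1,2,\dots.
\]
\end{theorem}

As in \cite{LSWa,Xiao}, the scale $\phi$ solves $\phi'=-\phi^{\al-1}$, the equation for the radius of a centered sphere. Taking $\phi(0)=1$, we have
\begin{equation}\label{phi}
\phi(t)=e^{-t}\ \ (\al=2),\qquad \phi(t)=\bigl(1+(\al-2)t\bigr)^{-\frac1{\al-2}}\ \ (\al>2).
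\end{equation}
The map $t\mapsto\tau$ is a diffeomorphism of $[0,\infty)$, and $d\tau/dt=\phi^{\al-2}$. Writing $X$ for $\phi^{-1}X$ and $t$ for $\tau$, we turn \eqref{flow} into the normalized flow
\begin{equation}\label{nflow}
\frac{\partial X}{\partial t}=X-\Phi\nu,\qquad \Phi=r^\al F,\qquad F=\sigma_2^{1/2}.
\end{equation}
Another choice of $\phi(0)$ would only dilate the initial datum of \eqref{nflow}. The condition $\al\geq2$ is sharp by a counterexample in \cite{Xiao}, which we do not revisit.

The main simplification is in the curvature estimate. Let $\mJ$ be the linear parabolic operator in \eqref{J}, for which $\mJ\Phi=0$. Once $r$ and $\Phi$ are controlled, we have
\[
\mJ H\leq C+C|\nabla\Phi|,\qquad \mJ\Phi^{-1}\leq C-c\,(H+|\nabla\Phi|).
\]
Adding a multiple of $\Phi^{-1}$ to $H$ therefore removes the gradient term, and comparison with $\Phi$ bounds $H$. The second derivative of $F$ is discarded by concavity at the outset. We need no first order condition at the maximum point, no evolution equation for $u$, and no finer algebraic facts, such as the concavity of quotients of symmetric functions that is among the tools of \cite{LXZ}.

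The lower order estimates also become shorter. They follow by differentiating the scalar equation for $\log r$ once in space and once in time. The time derivative gives both bounds for $F$ at once, in place of the two separate arguments of \cite{Xiao,LXZ}, one of which uses Tso's auxiliary function \cite{Tso}.

Several ingredients are borrowed. Differentiating the equation for $\log r$ goes back to Gerhardt \cite{Ger} and Urbas \cite{Urb}. The gradient computation is a condensed form of those in \cite{LSWb,Xiao,LXZ}, and the radial speed $\Phi/u$ is also used in \cite{DL}. For unweighted concave speeds it is classical to compare curvature with the speed through the linearized flow \cite{And,ALM}. For the present flow, the idea of using the speed instead of the support function in the test function is, to our knowledge, due to \cite{LXZ}. Adding the square of a lower order quantity to a test function is Bernstein's device. What we contribute is the correction $K/\Phi^2$ to $H/\Phi$, and the resulting proof of Theorem \ref{C2}.

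Section \ref{sec2} contains the notation and the evolution equations. We estimate $r$ and its gradient in Section \ref{sec3}, $F$ in Section \ref{sec4}, and the curvature in Section \ref{sec5}. Theorem \ref{main} is deduced in Section \ref{sec6}. Only standard hypersurface formulas and parabolic theory are quoted.

\section{Preliminaries}\label{sec2}

We regard $F$ as a function of a symmetric matrix $B$:
\[
F(B)=\left(\frac{(\tr B)^2-|B|^2}{n(n-1)}\right)^{1/2}\quad\text{on}\quad\Gamma=\{B:\tr B>|B|\}.
\]
A hypersurface is 2-convex exactly when its Weingarten matrix lies in $\Gamma$. We have $F(I)=1$. By homogeneity, $F^{ij}=\partial F/\partial B_{ij}$ satisfies $F^{ij}B_{ij}=F$.

\begin{lemma}\label{alg}
The cone $\Gamma$ is convex, $F$ is concave on $\Gamma$, and
\begin{equation}\label{ell}
(F^{ij})\geq\frac{F}{2\tr B}\,I.
\end{equation}
\end{lemma}

\begin{proof}
If $B^\circ$ is the trace-free part of $B$, then $(\tr B)^2-|B|^2=\frac{n-1}n(\tr B)^2-|B^\circ|^2$. So $F$ is a Lorentzian length on its future cone, and the first two claims follow from the reversed triangle inequality. The eigenvalues of $n(n-1)F\cdot(F^{ij})=(\tr B)I-B$ are at least
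\[
\tr B-|B|=\frac{n(n-1)F^2}{\tr B+|B|}\geq\frac{n(n-1)F^2}{2\tr B}.\qedhere
\]
\end{proof}

Write a starshaped hypersurface as $X=e^{\rho(\xi)}\xi$, $\xi\in\s^n$. Let $\bn$ be the connection of $\s^n$, denote the derivatives of $\rho$ in an orthonormal frame by subscripts, and put $v=(1+|\bn\rho|^2)^{1/2}$. Then
\[
\nu=\frac{\xi-\bn\rho}{v},\quad u=\frac rv,\quad g_{ij}=r^2(\delta_{ij}+\rho_i\rho_j),\quad h_{ij}=\frac rv(\delta_{ij}+\rho_i\rho_j-\rho_{ij}).
\]
The principal curvatures are thus the eigenvalues of $(rv)^{-1}B[\rho]$, where
\begin{equation}\label{B}
B[\rho]=I-\gamma\,(\bn^2\rho)\,\gamma,\qquad\gamma=(I+\bn\rho\otimes\bn\rho)^{-1/2}.
\end{equation}
We call $\rho$ \emph{admissible} if $B[\rho]\in\Gamma$ everywhere. The normal velocity of a moving graph is $u\rho_t$. Hence, with $\beta=\al-2\geq0$, the flow \eqref{nflow} becomes
\begin{equation}\label{scalar}
\rho_t=G(\bn^2\rho,\bn\rho,\rho):=1-\Psi,\qquad\Psi=\frac\Phi u=e^{\beta\rho}F(B[\rho]).
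\end{equation}
Conversely, a solution of \eqref{scalar} determines the solution $X=e^{\rho(\xi,t)}\xi$ of \eqref{nflow} through the ordinary differential equation $\dot\xi=\Phi\bn\rho/(rv)$.

Set $G^{ij}=\partial G/\partial\rho_{ij}$, $G^i=\partial G/\partial\rho_i$, and
\[
\mL=\partial_t-G^{ij}\bn_i\bn_j-G^i\bn_i.
\]
Note that $\partial G/\partial\rho=-\beta\Psi$. For admissible $\rho$, the matrix $G^{ij}=e^{\beta\rho}\gamma_{ik}F^{kl}\gamma_{lj}$ is positive definite by \eqref{ell}. So \eqref{scalar} is parabolic, its admissible solutions obey the comparison principle, and $\mM_0$ gives rise to a unique smooth admissible solution on a maximal interval $[0,T)$. We work with this solution from now on. Constants $C$ depend only on $n$, $\al$ and $\mM_0$, and never on $T$.

For the curvature estimate we use the parametrization \eqref{nflow}, the induced connection $\nabla$, and an orthonormal frame on $\mM_t$. Define
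\begin{equation}\label{J}
\begin{gathered}
\mJ=\partial_t-r^\al F^{ij}\nabla_i\nabla_j-V-b,\\
V=r^\al F^{ij}h_{ik}h_{kj},\qquad b=\al-1-\frac{\al u\Phi}{r^2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{evol}
Along \eqref{nflow},
\begin{equation}\label{JH}
\mJ\Phi=0,\qquad\mJ H\leq\frac{n\al\Phi}{r^2}+\frac{2\al}{r}|\nabla\Phi|.
\end{equation}
\end{lemma}

\begin{proof}
The standard variation formula for the Weingarten map (see \cite{HP}) gives
\begin{equation}\label{var}
\partial_th_i^j=\nabla_i\nabla^j\Phi+\Phi h_i^kh_k^j-h_i^j,
\end{equation}
where the last term comes from the dilation $X$ in \eqref{nflow}. Since $\partial_tr=r-u\Phi/r$,
\[
\partial_t\Phi=\al\Phi\Bigl(1-\frac{u\Phi}{r^2}\Bigr)+r^\al F^{ij}\nabla_i\nabla_j\Phi+V\Phi-\Phi.
\]
This says that $\mJ\Phi=0$. The trace of \eqref{var} is
\[
\partial_tH=r^\al\Delta F+2\langle\nabla r^\al,\nabla F\rangle+F\Delta r^\al+\Phi|A|^2-H.
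\]
Concavity and Simons' identity $\Delta h_{ij}=\nabla_i\nabla_jH+Hh_{ik}h_{kj}-|A|^2h_{ij}$ yield
\[
r^\al\Delta F\leq r^\al F^{ij}\Delta h_{ij}=r^\al F^{ij}\nabla_i\nabla_jH+VH-\Phi|A|^2.
\]
From $F=r^{-\al}\Phi$ and $\Delta r^2=2n-2uH$ we get
\begin{align*}
2\langle\nabla r^\al,\nabla F\rangle&=\frac{2\al}r\langle\nabla r,\nabla\Phi\rangle-\frac{2\al^2\Phi}{r^2}|\nabla r|^2,\\
F\Delta r^\al&=\frac{\al\Phi}{r^2}\bigl(n-uH+(\al-2)|\nabla r|^2\bigr).
\end{align*}
When these are added, the terms containing $uH$ cancel and we are left with
\[
\mJ H\leq-\al H+\frac{\al\Phi}{r^2}\bigl(n-(\al+2)|\nabla r|^2\bigr)+\frac{2\al}r\langle\nabla r,\nabla\Phi\rangle.
\]
As $H>0$ and $|\nabla r|\leq1$, the lemma follows.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{sec3}

\subsection{$C^0$ estimates}
Centered spheres serve as barriers.

\begin{lemma}\label{C0}
We have $|\rho|\leq Ce^{-\beta t}$. If $\beta=0$, then the intervals $[\min\rho(\cdot,t),\max\rho(\cdot,t)]$ are nested.
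\end{lemma}

\begin{proof}
A function $s(t)$ of time alone solves \eqref{scalar} when $s'=1-e^{\beta s}$. If $\beta=0$, such solutions are constant. If $\beta>0$, they are given by
\[
e^{-\beta s(t)}=1+(e^{-\beta s(0)}-1)e^{-\beta t},
\]
so that $s=O(e^{-\beta t})$. Both claims follow from the comparison principle.
\end{proof}

\subsection{$C^1$ estimates}
One inequality will give both the gradient bound and, later, its decay.

\begin{lemma}\label{C1}
Let $W=|\bn\rho|^2$, and let $\lambda(\xi,t)>0$ be the least eigenvalue of $(G^{ij})$. Then
\begin{equation}\label{W}
\mL W\leq-2(n-1)\lambda W.
\end{equation}
Consequently $|\bn\rho|\leq C$ and $C^{-1}\leq u\leq r\leq C$.
\end{lemma}

\begin{proof}
Since $G$ has no explicit dependence on $\xi$, covariant differentiation of \eqref{scalar} gives
\[
\rho_{tk}=G^{ij}\rho_{ijk}+G^i\rho_{ik}-\beta\Psi\rho_k.
\]
Multiply by $2\rho_k$ and use the Ricci identity $\rho_{ijk}=\rho_{kij}+\rho_j\delta_{ik}-\rho_k\delta_{ij}$. The result is
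\[
\mL W=-2\beta\Psi W-2G^{ij}\rho_{ki}\rho_{kj}-2G^{ij}(W\delta_{ij}-\rho_i\rho_j).
\]
The first two terms are nonpositive, and the matrix $(W\delta_{ij}-\rho_i\rho_j)$ is nonnegative with trace $(n-1)W$. This proves \eqref{W}. By the maximum principle $W\leq\max W(\cdot,0)$. The remaining bounds follow from $u=r/v$ and Lemma \ref{C0}.
\end{proof}

\section{Bounds on $F$}\label{sec4}

\begin{lemma}\label{speed}
We have $C^{-1}\leq\Phi\leq C$ and $C^{-1}\leq F\leq C$.
\end{lemma}

\begin{proof}
Differentiating \eqref{scalar} in time gives $\mL\rho_t+\beta\Psi\rho_t=0$. Since $\beta\Psi\geq0$, the maximum principle keeps $\rho_t=1-\Psi$ in the smallest interval that contains $0$ and its initial values. That is,
\[
\min\{1,\min\Psi(\cdot,0)\}\leq\Psi\leq\max\{1,\max\Psi(\cdot,0)\}.
\]
Now apply Lemma \ref{C1} to $\Phi=u\Psi$ and $F=r^{-\al}\Phi$.
\end{proof}

\section{$C^2$ estimates}\label{sec5}

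\begin{theorem}\label{C2}
Along \eqref{nflow} we have $|A|<H\leq C$.
\end{theorem}

\begin{proof}
The first inequality is 2-convexity. Put $q=|\nabla\Phi|/\Phi$ and
\[
K=2n\al\sup_{\s^n\times[0,T)}\frac\Phi r.
\]
Then $K\leq C$ by Lemmas \ref{C1} and \ref{speed}, and \eqref{JH} gives
\begin{equation}\label{one}
\mJ H\leq K\Bigl(\frac1{2r}+\frac qn\Bigr).
\end{equation}
On the other hand, $\mJ\Phi=0$ and the chain rule give
\[
\mJ\Phi^{-1}=-\frac{2b}\Phi-\frac{2V}\Phi-\frac2{\Phi^3}\,r^\al F^{ij}\nabla_i\Phi\nabla_j\Phi.
\]
We have $-b\leq\al\Phi/r$ because $u\leq r$, and $(r^\al F^{ij})\geq\frac\Phi{2H}I$ by \eqref{ell}. Therefore
\begin{equation}\label{two}
\mJ\Phi^{-1}\leq\frac{2\al}r-\frac{|A|^2+q^2}H\leq\frac{2\al}r-\frac H{2n}-\frac qn.
\end{equation}
The last step uses $|A|^2\geq H^2/n$ and $H^2+q^2\geq2Hq$. Adding $K$ times \eqref{two} to \eqref{one} eliminates $q$:
\begin{equation}\label{three}
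\mJ\Bigl(H+\frac K\Phi\Bigr)\leq\frac K2\Bigl(\frac{4\al+1}r-\frac Hn\Bigr).
\end{equation}

Fix $t_1<T$, and let $m$ be the maximum of
\[
Q=\frac H\Phi+\frac K{\Phi^2}
\]
on $\s^n\times[0,t_1]$. If it is attained at $t=0$, then $m\leq C$. Otherwise the function $w=H+K/\Phi-m\Phi$ is nonpositive and vanishes at some point with $t>0$. At that point $w=0$, $\partial_tw\geq0$ and $\nabla^2w\leq0$, so $\mJ w\geq0$. Since $\mJ\Phi=0$, inequality \eqref{three} shows that $H\leq(4\al+1)n/r$ there. Lemmas \ref{C1} and \ref{speed} then give $m\leq C$ again. Hence $H\leq m\Phi\leq C$ on $\s^n\times[0,t_1]$, with $C$ independent of $t_1$.
\end{proof}

\section{Convergence to a sphere}\label{sec6}

We use the following standard consequence of Krylov's interior $C^{2,\theta}$ estimate and Schauder theory; see \cite[Section 5.5]{Kry}, \cite[Chapter XIV]{Lie} and \cite{Wang}.

\begin{theorem}\label{reg}
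Let $\rho$ be a smooth solution of an equation $\rho_t=G(\bn^2\rho,\bn\rho,\rho)$ on $\s^n\times[0,T)$, where $T\leq\infty$. Assume that $G$ is locally Lipschitz, and that for bounded $(\bn\rho,\rho)$ it is convex and uniformly elliptic in its first argument. Assume also that $(\bn^2\rho,\bn\rho,\rho)$ stays in a compact set near which $G$ is smooth. Then $\sup_{t<T}\|\rho(\cdot,t)\|_{C^k}<\infty$ for every $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{C1} and \ref{speed} and Theorem \ref{C2}, the matrix $B[\rho]$ is bounded and $F(B[\rho])\geq C^{-1}$. So $B[\rho]$ stays in a compact subset of $\Gamma$. It follows from \eqref{B} that $\bn^2\rho$ is bounded, and the eigenvalue $\lambda$ of Lemma \ref{C1} is at least some constant $\lambda_0>0$.

Let $\mathcal K\subset\Gamma$ be a compact neighborhood of that subset. By concavity and homogeneity,
\[
F(B)=\min_{B'\in\mathcal K}F^{ij}(B')B_{ij}\qquad\text{for }B\in\mathcal K.
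\]
The right side extends $F|_{\mathcal K}$ to a concave, uniformly elliptic function of all symmetric matrices. Thus Theorem \ref{reg} applies to \eqref{scalar}, and $\rho$ is bounded in every $C^k$. If $T$ were finite, $\rho(\cdot,t)$ would converge smoothly to an admissible function as $t\to T$, and the solution could be continued. Hence $T=\infty$.

We claim that
\begin{equation}\label{decay}
|\rho-\rho_\infty|\leq Ce^{-2\delta t}
\end{equation}
for some constants $\rho_\infty\in\R$ and $\delta>0$. If $\beta>0$, this is Lemma \ref{C0}, with $\rho_\infty=0$. If $\beta=0$, choose $\rho_\infty$ in the intersection of the nested intervals of Lemma \ref{C0}. Then \eqref{W} and the maximum principle give
\[
|\rho-\rho_\infty|\leq\pi\max_{\s^n}|\bn\rho(\cdot,t)|\leq Ce^{-(n-1)\lambda_0t},
\]
which proves the claim. By \eqref{decay} and the interpolation inequality $\|f\|_{C^k}^2\leq C_k\|f\|_{C^0}\|f\|_{C^{2k}}$, we obtain $\|\rho-\rho_\infty\|_{C^k}\leq C_ke^{-\delta t}$ for all $k$. This is the asserted convergence, with $R=e^{\rho_\infty}$.

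Undoing the normalization gives a smooth, starshaped, 2-convex solution of \eqref{flow} on $[0,\infty)$. It lies in the ball of radius $C\phi(t)$ about the origin, and so shrinks to the origin. Finally, on any smooth starshaped solution with $\sigma_2>0$ the mean curvature cannot vanish, so it remains positive. After rescaling, such a solution is therefore an admissible solution of \eqref{scalar}, and it coincides with ours.
\end{proof}

\begin{remark}
The proof applies, with other constants, to the normalized function $F=\sigma_k^{1/k}$ on $k$-convex hypersurfaces, $2\leq k\leq n$, and so recovers that case of \cite{LXZ}. Indeed, this $F$ is concave, its cone lies in $\Gamma$, and it vanishes on the boundary of that cone. In place of \eqref{ell} one uses the well-known inequality $\partial F/\partial\kappa_i\geq F/(n\max_j\kappa_j)\geq F/(nH)$.
\end{remark}

\begin{thebibliography}{99}

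\bibitem{And} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully nonlinear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem{DL} S. Ding and G. Li, \emph{A flow method for curvature equations}, arXiv:2307.14096.

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{HP} G. Huisken and A. Polden, \emph{Geometric evolution equations for hypersurfaces}, in: Calculus of Variations and Geometric Evolution Problems, Lecture Notes in Math. 1713, Springer, 1999, 45--84.

\bibitem{Kry} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, Dordrecht, 1987.

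\bibitem{LXZ} H. Li, B. Xu and R. Zhang, \emph{Asymptotic convergence for a class of anisotropic curvature flows}, arXiv:2103.00842.

\bibitem{LSWa} Q.-R. Li, W. Sheng and X.-J. Wang, \emph{Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems}, J. Eur. Math. Soc. \textbf{22} (2020), 893--923.

\bibitem{LSWb} Q.-R. Li, W. Sheng and X.-J. Wang, \emph{Asymptotic convergence for a class of fully nonlinear curvature flows}, J. Geom. Anal. \textbf{30} (2020), 834--860.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{SY} W. Sheng and J. Yang, \emph{Long time behavior of a class of non-homogeneous anisotropic fully nonlinear curvature flows}, arXiv:2508.07361.

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

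\bibitem{Wang} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\bibitem{Xiao} L. Xiao, \emph{Asymptotic convergence for modified scalar curvature flow}, arXiv:2008.05540.

\end{thebibliography}

\end{document}
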